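# $g-1$ extra seats suffice: optimal multi-criteria rounding for assignments and matroid intersection

Claude

*Autonomous unpublished manuscript*

**Abstract.** Suppose students are fractionally assigned to schools of limited capacity, and belong to $g$ possibly overlapping groups. We prove that some integral assignment gives every group at least its fractional utility and uses at most $g-1$ extra seats in total. This is optimal for every $g$. The best previous bound was $O(g^2)$, and $O(g)$ had been conjectured. The result follows from a rounding theorem for the intersection of two arbitrary matroids under $g$ linear inequalities. The rounding can be computed in polynomial time for fixed $g$. When $g$ is part of the input, we obtain $O(g^2)$ extra seats in polynomial time. Other consequences include a deterministic PTAS for multi-budgeted matroid intersection and a linear bound for colour-balanced perfect matchings.

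## 1. Introduction

An instance of school assignment consists of students, schools with integer capacities $C_j$, a set $E$ of allowed student–school pairs, utilities $u_{ij}$, and groups of students $S_1,\dots,S_g$, which may overlap. A *fractional assignment* is a vector $x\in\mathbb R_{\ge0}^E$ with $\sum_jx_{ij}=1$ for every student $i$ and $\sum_ix_{ij}\le C_j$ for every school $j$. It gives group $k$ the utility
$$U_k(x)=\sum_{i\in S_k}\sum_ju_{ij}x_{ij}.$$
An *assignment* sends every student to one allowed school. It uses $\sum_j(\mathrm{load}_j-C_j)_+$ *extra seats*.

Fair fractional assignments can be found by convex programming. The question is how many extra seats are needed to make them integral without hurting any group.

### Previous results

- Procaccia, Robinson and Tucker-Foltz [10] introduced the problem for disjoint groups and common school values. They obtained approximate proportionality with $O(g\log g)$ extra seats, and a lower bound of about $g/2$.
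- Santhini, Munagala, Nasre and Sankar [11] treated the general problem. They obtained $O(g^2)$ extra seats in time $|E|^{O(g)}$, and $m+2g$ extra seats in polynomial time, where $m$ is the number of schools. They conjectured that $O(g)$ seats suffice.
- Cembrano, Moraga and Verdugo [5] gave guarantees of a different kind. They bound the excess at each school and allow a loss of utility.

The same quadratic loss occurs for multi-budgeted matchings (Grandoni, Ravi, Singh and Zenklusen [7]) and for colour-balanced perfect matchings (Hogan, Scott and Tsarev [8]). In each case it arises from $\Theta(g)$ applications of the Stromquist–Woodall splitting theorem [13], each of which costs $\Theta(g)$.

### New results

**Theorem 1.** *For every fractional assignment $x$ there is an assignment with at most $g-1$ extra seats that gives every group $k$ utility at least $U_k(x)$.*

*For every $g\ge2$ the bound $g-1$ is best possible. This remains so if the groups are disjoint, the schools have common values in $\{0,1\}$, and each group is allowed to lose any amount that depends only on $g$.*

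So $g-1$ seats suffice to match the fractional optimum of any monotone fairness objective, such as Nash welfare or max-min welfare. They also suffice for exact proportionality.

Theorem 1 follows from a theorem about matroids. For a matroid $M$, let $\mathcal P(M)$ be its independence polytope and $\mathcal B(M)$ its base polytope. The *nullity* $\nu_M(S)=|S|-r_M(S)$ is the least number of elements whose deletion makes $S$ independent.

**Theorem 2 (main theorem).** *Let $M_1,M_2$ be matroids on $E$, let $x\in\mathcal B(M_1)\cap\mathcal P(M_2)$, and let $w_1,\dots,w_g\in\mathbb R^E$. Then there is $y\in\mathcal B(M_1)$ such that*
$$w_k\cdot y\ge w_k\cdot x\quad(1\le k\le g),\qquad \nu_{M_2}(\operatorname{supp}y)\le g-1,\qquad |\operatorname{supp}y|\le r(M_1)+g-1 .$$

Thus the entire support of $y$, with every fractional coordinate rounded up, is within $g-1$ deletions of being independent in $M_2$. The case $g=2$ is essentially the "gasoline" patching argument of Berger, Bonifaci, Grandoni and Schäfer [4].

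**Theorem 3.** *Suppose the data are rational and the matroids are given by independence oracles.*

*(a) A point $y$ as in Theorem 2 can be found deterministically in time $|E|^{O(g)}$ times a polynomial in the input size.*

*(b) In deterministic polynomial time, with $g$ part of the input, one can find $y\in\mathcal B(M_1)$ with $w_k\cdot y\ge w_k\cdot x$ for all $k$ and $\nu_{M_2}(\operatorname{supp}y)=O(g\min\{g,\log|E|\})$.*

*The same bounds hold for the number of extra seats in Theorem 1.*

Part (b) attains the $O(g^2)$ bound of [11] without the exponential dependence on $g$. Section 7 gives further consequences.

### Outline of the proof

The proof does not use necklace splitting. For each weighting $\lambda$ of the $g$ objectives there is a feasible integral solution that is at least as good as $x$ for the weighted sum. If this solution could be chosen continuously in $\lambda$, a fixed-point argument in the style of Negishi's welfare weights would satisfy all the objectives at once.

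The weightings form a simplex of dimension $g-1$. We show that each dimension of continuity costs only one seat. The key fact is Proposition 4: the space of good solutions with $a$ extra seats can be contracted to a point inside the space of good solutions with $a+1$ extra seats.

## 2. Preliminaries

We use Kakutani's fixed-point theorem and the following standard facts (see [12]).

**(F1)** The polytope $\mathcal P(M)\cap\mathcal P(M')$ is integral (Edmonds). So are its faces, such as $\mathcal B(M)\cap\mathcal P(M')$.

**(F2)** For $\pi\in\mathbb R^E$, the bases of $M$ of maximum $\pi$-weight are the bases of a matroid. This matroid is the direct sum of its restrictions to the level sets of $\pi$. In particular, every face of $\mathcal B(M)$ is a base polytope.

**(F3)** The affine hull of $\mathcal B(M)$ is defined by the equations $v(C)=r_M(C)$, one for each connected component $C$ of $M$.

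**(F4)** Suppose $M_1$ and $M_2$ have a common base, and let $h_i(c)$ be the maximum $c$-weight of a base of $M_i$. Then the maximum $w$-weight of a common base equals $\min_\pi\,[h_1(w-\pi)+h_2(\pi)]$ (Frank's weight splitting).

For $v\in\mathcal B(M)$, let $M^v$ be the matroid of the smallest face of $\mathcal B(M)$ containing $v$. Its one-element components are exactly the elements on which $v$ is $0$ or $1$. From a two-element component, a base contains either one of the two elements, independently of its other choices. By (F3), $v$ can move a little in both directions inside $\mathcal B(M)$ along any vector that sums to zero on each component of $M^v$.

## 3. One more seat contracts the space of solutions

Throughout this section we fix:

- matroids $N_1,N_2$ on $E$;
- *prices* $\pi\in\mathbb R^E$ such that $N_2$ is the direct sum of its restrictions to the level sets of $\pi$;
- a threshold $\ell\in\mathbb R$.

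Write $\nu=\nu_{N_2}$. A base $B$ of $N_1$ is *good* if $\pi(B)\ge\ell$. For an integer $a\ge0$, let
$$K_a=\bigl\{z\in[0,1]^E:\ \{e:z_e=1\}\text{ contains a good base, and }\nu(\operatorname{supp}z)\le a\bigr\}.$$
In school terms, a pair $e$ may be used if $z_e=1$, and a seat is reserved for it if $z_e>0$.

**Proposition 4.** *If $K_a\neq\emptyset$, then the inclusion $K_a\hookrightarrow K_{a+1}$ is homotopic to a constant map.*

We project out the coordinates one at a time, cheapest first, and show that a contraction can be lifted back through each projection.

### 3.1 Projections

Number $E=\{1,\dots,n\}$ so that $\pi_1\le\dots\le\pi_n$. For $0\le s\le n$, a *cell* is a word $\tau\in\{0,1,*\}^{\{s+1,\dots,n\}}$. We identify it with a closed face of the cube $[0,1]^{\{s+1,\dots,n\}}$, where $*$ stands for $[0,1]$. Write $\tau'\le\tau$ if $\tau'$ is a face of $\tau$, that is, if it is obtained by replacing some $*$'s by $0$ or $1$.

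A base $B$ of $N_1$ is *$a$-admissible for $\tau$* if
$$\tau_f=1\ \text{ for all }f\in B\text{ with }f>s,\qquad\text{and}\qquad \nu\bigl(B\cup\{f:\tau_f\ne0\}\bigr)\le a .$$
It is then also $a$-admissible for every face of $\tau$. Let $K_a^s$ be the union of the cells that have a good $a$-admissible base. Then $K_a^0=K_a$ and $K_a^s\subseteq K_{a+1}^s$. If $K_a\neq\emptyset$, then $K_a^n$ is a single point.

Fix $s\ge1$ and write $e$ for the element $s$. We write cells at level $s-1$ as $(c,\tau)$, where $c\in\{0,1,*\}$ is the coordinate of $e$. The following are immediate from the definition.

- **(P1)** A base that is $a$-admissible for $(c,\tau)$ is $a$-admissible for $\tau$.
- **(P2)** Let $B$ be $a$-admissible for $\tau$. If $e\in B$, it is $a$-admissible for $(1,\tau)$. If $e\notin B$, it is $a$-admissible for $(0,\tau)$ and $(a+1)$-admissible for $(*,\tau)$.

For a cell $\tau$ of $K_a^s$, consider the $a$-admissible bases of maximum price $\pi(B)$. They are good. Put $b_a(\tau)=1$ if one of them contains $e$, and $b_a(\tau)=0$ otherwise. By (P2),
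$$(b_a(\tau),\tau)\subseteq K_a^{s-1}.\tag{1}$$

The next lemma says that wherever this preferred lift changes, the change can be made continuously.

**Lemma 5.** *Let $\tau'\le\tau$ be cells of $K_a^s$ with $b_a(\tau')\ne b_a(\tau)$. Then $(*,\tau')\subseteq K_a^{s-1}$.*

*Proof.* Pass from $\tau$ to $\tau'$ one coordinate at a time. The value of $b_a$ changes at some step, and the conclusion passes to faces. So we may assume that $\tau$ and $\tau'$ differ in a single coordinate $f>s$, with $\tau_f=*$.

**Step 1: encoding.** Let $N_0$ be the truncation of the dual matroid $N_2^*$ to rank $\max\{0,r(N_2^*)-a\}$. Since $r_{N_2^*}(E\setminus R)=r(N_2^*)-\nu(R)$, a set $R$ has $\nu(R)\le a$ if and only if it is disjoint from some base of $N_0$.

Take two copies $h^0,h^1$ of each $h\in E$, both with price $\pi_h$. Let $N=N_0\oplus N_1$, with $N_0$ on the $0$-copies and $N_1$ on the $1$-copies. Call a base $Z$ of $N$ *legal* if:

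- for each $h\le s$, it contains at most one copy of $h$;
- for each $h>s$, it contains $h^c$ only if $\tau'_h=c$.

The $1$-parts of the legal bases are exactly the $a$-admissible bases for $\tau'$. Put $\varphi=f^{\tau'_f}$. The $1$-parts of the legal bases avoiding $\varphi$ are exactly the $a$-admissible bases for $\tau$.

Let $\operatorname{val}(Z)$ be the price of the $1$-part of $Z$. It suffices to find
$$\text{a legal base of value at least }\ell\text{ that contains neither }e^0\text{ nor }e^1,\tag{2}$$
because its $1$-part is then good and $a$-admissible for $(*,\tau')$.

Perturb $\operatorname{val}$ to a linear objective that has no ties, and that ranks sets first by value and then in favour of containing $e^1$. Let $Z$ be the best legal base avoiding $\varphi$, and let $Z'$ be the best legal base. Both have value at least $\ell$. Also $e^1\in Z$ exactly when $b_a(\tau)=1$, and $e^1\in Z'$ exactly when $b_a(\tau')=1$. Hence $Z\ne Z'$ and $\varphi\in Z'$.

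If $Z$ or $Z'$ contains no copy of $e$, we have (2). So assume that $Z$ contains one copy of $e$ and $Z'$ contains the other.

**Step 2: $Z$ and $Z'$ differ along one alternating path.** This is the known structure of adjacent vertices in matroid intersection (cf. [9]). We include a proof.

Call $\{h^0,h^1\}$ a *link* if it is contained in $Z\cup Z'$. In that case $h\le s$, one copy lies in $Z\setminus Z'$, and the other lies in $Z'\setminus Z$. A base of $N$ contained in $Z\cup Z'$ is legal if and only if it contains no link.

By (F1), imposing the two legality conditions as linear constraints on $\mathcal B(N)$ gives a polytope $Q$ whose vertices are the legal bases. If we lower the objective coefficient of $\varphi$ by the right amount, then exactly $Z$ and $Z'$ are optimal. So they span an edge of $Q$. Let $\mu$ be the midpoint of this edge. Both $Z$ and $Z'$ are bases of $N^\mu$.

Form a multigraph $\Gamma$ whose nodes are the components of $N^\mu$ inside $Z\triangle Z'$, together with one more node $\infty$. Each link is an edge joining the components of its two elements. Each element of $Z\triangle Z'$ that lies in no link is an edge joining its component to $\infty$.

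Circulations in $\Gamma$ correspond to vectors supported on $Z\triangle Z'$ that sum to zero on every component and on every link. The point $\mu$ can move in both directions inside $Q$ along each such vector. Hence these vectors are exactly the multiples of $\mathbf 1_{Z'}-\mathbf 1_Z$. So the circulation space of $\Gamma$ is spanned by one nowhere-zero circulation, and $\Gamma$ is a single cycle. This cycle passes through $\infty$, since $\varphi$ lies in no link.

Following the cycle from $\varphi$, we list the components as $\{u_1,v_1\},\dots,\{u_k,v_k\}$, where
$$u_i\in Z'\setminus Z,\qquad v_i\in Z\setminus Z',\qquad u_1=\varphi,$$
and the links are the sets $\{v_i,u_{i+1}\}$ for $1\le i<k$. Since these are two-element components of $N^\mu$, the set
$$Z_I=(Z\setminus\{v_i:i\in I\})\cup\{u_i:i\in I\}$$
is a base of $N$ for every $I\subseteq[k]$. The two copies of $e$ form a link $\{v_j,u_{j+1}\}$ for some $j<k$.

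**Step 3: prices along the path.** Put $t_0=\pi_f$ and $t_i=\pi(v_i)$, so that $\pi(u_i)=t_{i-1}$. Links come from elements $h\le s$, whereas $f>s$. Therefore
$$t_i\le t_j=\pi_e\le t_0\qquad(1\le i<k).\tag{3}$$

Each pair $\{u_i,v_i\}$ consists of two $1$-copies or of two $0$-copies. Call $i$ a *jump* if they are $0$-copies and $t_{i-1}\ne t_i$. If $i$ is not a jump, exchanging $v_i$ for $u_i$ changes the value by $t_{i-1}-t_i$. Jumps have the following property.

**(J)** *If $i\notin I$ is a jump and $v\in Z_I$ is any $0$-copy, then $Z_I+u_i-v$ is a base of $N$, with the same value as $Z_I$.*

To see this, let $D$ be the $0$-part of $Z_I$. Both $D$ and $D+u_i-v_i$ are independent in $N_2^*$. This matroid is a direct sum over the price levels, and $u_i$ and $v_i$ lie in different levels. So $D+u_i$ is independent in $N_2^*$, and $D+u_i-v$ is a base of $N_0$.

There are three cases.

*Case 1: there is no jump in $[j]$.* The base $Z_{[j]}$ is legal and contains neither $v_j$ nor $u_{j+1}$. Its value is $\operatorname{val}(Z)+t_0-t_j$, which is at least $\ell$ by (3). This gives (2).

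*Case 2: there is a jump in $[j]$, and $v_j=e^0$.* Let $i$ be the first jump. By (J), $Z_{[i-1]}+u_i-v_j$ is a base. It contains no link, and it contains neither $v_j$ nor $u_{j+1}$. Its value is $\operatorname{val}(Z)+t_0-t_{i-1}\ge\ell$. This gives (2).

*Case 3: there is a jump in $[j]$, and $v_j=e^1$.* Then $u_{j+1}=e^0\in Z'$, so $b_a(\tau')=0$ and $v_{j+1}$ is a $0$-copy. Let $i$ be the last jump in $[j]$, and put $I=[k]\setminus\{i,\dots,j+1\}$. By (J),
$$Z''=Z_I+u_i-v_{j+1}$$
is a base. It contains $v_p$ exactly when $i\le p\le j$, and for these $p$ it does not contain $u_{p+1}$. So it is legal, and it contains $v_j=e^1$. By (3),
$$\operatorname{val}(Z'')=\operatorname{val}(Z')-(t_i-t_j)\ge\operatorname{val}(Z').$$
Hence $b_a(\tau')=1$, a contradiction. So this case does not occur. ∎

**Lemma 6.** *If $\tau$ is a cell of $K_a^s$ and $b_{a+1}(\tau)=0$, then $(*,\tau)\subseteq K_{a+1}^{s-1}$.*

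*Proof.* If $b_a(\tau)=0$, this follows from (P2). Suppose $b_a(\tau)=1$. Add an element $n+1$ that is a loop in both matroids and has the largest price. In the enlarged instance, a base is $(a+1)$-admissible for $(\tau,*)$ exactly when it was $a$-admissible for $\tau$. It is $(a+1)$-admissible for $(\tau,0)$ exactly when it was $(a+1)$-admissible for $\tau$.

So $b_{a+1}(\tau,*)=1$ and $b_{a+1}(\tau,0)=0$. By Lemma 5, the cell $(*,\tau,0)$ has a good $(a+1)$-admissible base. This base is $(a+1)$-admissible for $(*,\tau)$ in the original instance. ∎

### 3.2 Proof of Proposition 4

We show by downward induction on $s$ that the inclusion $\iota^s:K_a^s\hookrightarrow K_{a+1}^s$ is null-homotopic. For $s=n$ both spaces are points. Assume the claim for some $s\ge1$.

**A continuous lift.** For $z\in K_{a+1}^s$, let $\operatorname{cell}(z)$ be the smallest cell containing $z$. Define a point $\rho(z)\in\operatorname{cell}(z)$ by
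$$\rho(z)_f=\min\{1,(3z_f-1)_+\}.$$
Let $T(z)$ be a random cell with independent coordinates. Coordinate $f$ is $0$ with probability $(1-3z_f)_+$, is $1$ with probability $(3z_f-2)_+$, and is $*$ otherwise. Every outcome $\tau$ of positive probability satisfies
$$\operatorname{cell}(\rho(z))\le\tau\le\operatorname{cell}(z).\tag{4}$$
So $\beta(z)=\mathbb E\,b_{a+1}(T(z))$ is a well-defined continuous function on $K_{a+1}^s$. Put $\psi(z)=(\beta(z),\rho(z))$.

We claim that $\psi$ maps $K_{a+1}^s$ into $K_{a+1}^{s-1}$. Let $\tau'=\operatorname{cell}(\rho(z))$. If every outcome $\tau$ has $b_{a+1}(\tau)=b_{a+1}(\tau')$, then $\beta(z)=b_{a+1}(\tau')$, and (1) applies. Otherwise (4) and Lemma 5 give $(*,\tau')\subseteq K_{a+1}^{s-1}$. This proves the claim.

**The homotopy.** Let $(c,z)\in K_a^{s-1}$. By (P1), $z\in K_a^s$. Move along the three line segments
$$(c,z)\ \to\ (1,z)\ \to\ (1,\rho(z))\ \to\ (\beta(z),\rho(z)).$$
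Each of them lies in $K_{a+1}^{s-1}$:

1. If $c=1$, the first segment is a point. If $c<1$, a good $a$-admissible base for $\operatorname{cell}(c,z)$ avoids $e$. Then (P1) and (P2) give $(*,\operatorname{cell}(z))\subseteq K_{a+1}^{s-1}$.
2. The second segment lies in $(1,\operatorname{cell}(z))$, which is contained in $K_{a+1}^{s-1}$ by (P2).
3. If $\beta(z)=1$, the third segment is a point. Otherwise some outcome $\tau$ has $b_{a+1}(\tau)=0$. By (4), $\tau$ is a cell of $K_a^s$ that contains $\rho(z)$. Lemma 6 gives $(*,\tau)\subseteq K_{a+1}^{s-1}$.

The segments depend continuously on $(c,z)$. So $\iota^{s-1}$ is homotopic to the map $(c,z)\mapsto\psi(\iota^s(z))$. This map factors through $\iota^s$, and is therefore null-homotopic. ∎

## 4. Proof of Theorem 2

Let $r=r(M_1)$, and truncate $M_2$ to rank $r$. The nullity of a set $S$ becomes $\max\{\nu_{M_2}(S),|S|-r\}$. So we may assume that $x\in\mathcal B(M_1)\cap\mathcal B(M_2)$, and we need only prove the inequalities and the nullity bound.

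Let $d=g-1$, and let $\Delta$ be the $d$-dimensional simplex of probability vectors $\lambda\in\mathbb R^g$. Put $w_\lambda=\sum_k\lambda_kw_k$, and let $\mathrm{OPT}(\lambda)$ be the maximum $w_\lambda$-weight of a common base. By (F1), $\mathrm{OPT}(\lambda)\ge w_\lambda\cdot x$.

**Step 1: continuous prices.** Triangulate $\Delta$ so that $\mathrm{OPT}$ is affine on each simplex. At each vertex choose a minimizer $\pi$ in (F4), and interpolate linearly to obtain $\pi_\lambda$. Then for every $\lambda\in\Delta$,
$$h_1(w_\lambda-\pi_\lambda)+h_2(\pi_\lambda)=\mathrm{OPT}(\lambda).\tag{5}$$
Here "$\le$" follows from the convexity of $h_1$ and $h_2$, and "$\ge$" follows from (F4).

Let $N_1^\lambda$ be the matroid of maximum $(w_\lambda-\pi_\lambda)$-weight bases of $M_1$. Let $N_2^\lambda$ be the matroid of maximum $\pi_\lambda$-weight bases of $M_2$. By (F2), Section 3 applies to these matroids, with prices $\pi_\lambda$ and threshold $h_2(\pi_\lambda)$. Denote the resulting spaces by $K_a(\lambda)$. They have three properties.

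(i) *$K_0(\lambda)\ne\emptyset$.* By (5), an optimal common base attains both maxima. Its indicator vector therefore lies in $K_0(\lambda)$.

(ii) *If $z\in K_a(\lambda)$, then $\nu_{M_2}(\operatorname{supp}z)\le a$, and $\{e:z_e=1\}$ contains a base $B$ of $M_1$ with $w_\lambda(B)\ge w_\lambda\cdot x$.* The first part holds because independent sets of $N_2^\lambda$ are independent in $M_2$. For the second, a good base $B$ satisfies $w_\lambda(B)=h_1(w_\lambda-\pi_\lambda)+\pi_\lambda(B)\ge\mathrm{OPT}(\lambda)$.

(iii) *For fixed $z$ and $a$, the set $\{\lambda:z\in K_a(\lambda)\}$ is a finite union of closed polytopes, and it depends only on $a$ and $\operatorname{cell}(z)$.* Indeed, $z\in K_a(\lambda)$ means that there are a base $B\subseteq\{e:z_e=1\}$ of $M_1$ and a base $T$ of $M_2$ with $|\operatorname{supp}z\setminus T|\le a$, such that $B$ maximizes $w_\lambda-\pi_\lambda$, $T$ maximizes $\pi_\lambda$, and $\pi_\lambda(B)\ge\pi_\lambda(T)$. For each pair $B,T$, these are weak inequalities between continuous piecewise affine functions of $\lambda$.

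**Step 2: a continuous selection.** Put $F(\lambda,y)=w_\lambda\cdot(y-x)$, and fix $\varepsilon>0$. Choose a triangulation $\mathcal T$ of $\Delta$ in which the finitely many sets in (iii) with $a\le d$ are subcomplexes. Choose it so fine that, for every $y\in\mathcal B(M_1)$, the function $F(\cdot,y)$ varies by at most $\varepsilon$ on each simplex.

Let $\hat\sigma$ denote the barycentre of a simplex $\sigma\in\mathcal T$. A subcomplex that contains $\hat\sigma'$ contains all of $\sigma'$. Hence, for $a\le d$,
$$\sigma\subseteq\sigma'\quad\Longrightarrow\quad K_a(\hat\sigma')\subseteq K_a(\hat\sigma).\tag{6}$$

Let $\sigma^*$ be the dual block of $\sigma$. This is the union of the simplices $\operatorname{conv}\{\hat\sigma_0,\dots,\hat\sigma_p\}$ over all chains $\sigma\subseteq\sigma_0\subsetneq\dots\subsetneq\sigma_p$. It is a cone with apex $\hat\sigma$ over $\partial\sigma^*=\bigcup_{\sigma'\supsetneq\sigma}(\sigma')^*$. The sets $\sigma^*\setminus\partial\sigma^*$ partition $\Delta$.

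We construct a continuous map $z:\Delta\to[0,1]^E$ such that
$$z(\sigma^*)\subseteq K_{d-\dim\sigma}(\hat\sigma)\qquad\text{for all }\sigma\in\mathcal T.\tag{7}$$
We use the standard block-by-block extension, in order of decreasing $\dim\sigma$. If $\dim\sigma=d$, then $\sigma^*$ is a point, and we use (i). Otherwise $z$ is already defined on $\partial\sigma^*$. By (6) and (7), it maps $\partial\sigma^*$ into $K_{d-\dim\sigma-1}(\hat\sigma)$. By Proposition 4, this map is null-homotopic in $K_{d-\dim\sigma}(\hat\sigma)$. It therefore extends over the cone $\sigma^*$ as required.

Every $\lambda\in\sigma^*$ lies in a common simplex of $\mathcal T$ with $\hat\sigma$. So (7) and (ii) show that, for every $\lambda\in\Delta$, we have $\nu_{M_2}(\operatorname{supp}z(\lambda))\le d$, and the set
$$Y(\lambda)=\bigl\{y\in\mathcal B(M_1):\ y_e\,(1-z_e(\lambda))=0\text{ for all }e,\ \ F(\lambda,y)\ge-\varepsilon\bigr\}$$
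is nonempty.

**Step 3: a fixed point.** On $\Delta\times\mathcal B(M_1)$, consider the correspondence
$$(\lambda,y)\ \mapsto\ \Bigl(\operatorname*{argmin}_{\lambda'\in\Delta}F(\lambda',y)\Bigr)\times Y(\lambda).$$
Its values are nonempty and convex, and its graph is closed. By Kakutani's theorem it has a fixed point $(\lambda,y)$. At this point,
$$\min_k\,w_k\cdot(y-x)=F(\lambda,y)\ge-\varepsilon .$$
Also $\operatorname{supp}y\subseteq\operatorname{supp}z(\lambda)$, so $\nu_{M_2}(\operatorname{supp}y)\le d$.

The points $y\in\mathcal B(M_1)$ with $\nu_{M_2}(\operatorname{supp}y)\le d$ form a finite union of faces, which is compact. Letting $\varepsilon\to0$ completes the proof. ∎

## 5. Proof of Theorem 1

**Upper bound.** Let $M_1$ be the partition matroid on $E$ that allows one pair per student. Let $M_2$ be the partition matroid that allows $C_j$ pairs at school $j$. Apply Theorem 2 to the linear functions $U_1,\dots,U_g$.

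Send each student $i$ to a school of highest utility among those $j$ with $y_{ij}>0$. No student is worse off than under $y$, so group $k$ receives at least $U_k(y)\ge U_k(x)$. The number of extra seats is the $M_2$-nullity of this assignment. It is at most $g-1$, because the assignment is contained in $\operatorname{supp}y$.

**Lower bound.** We use alternating cycles, as in [10], but with unequal shares. Fix a large integer $L$. For each $i<g$, take a cycle of $2L$ schools of capacity one, whose values alternate between $1$ and $0$. Between each two consecutive schools place one student, who may attend only these two. The students on this cycle belong alternately to group $i$ and group $g$.

Without extra seats, cycle $i$ has exactly two assignments. The first gives utility $L$ to group $i$ and $0$ to group $g$, and the second does the reverse. Let $x$ mix them with weights $1/g$ and $1-1/g$. Then
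$$U_i(x)=L/g\quad(i<g),\qquad U_g(x)=(g-2)L+L/g .$$

With at most $g-2$ extra seats, some cycle $i$ receives none. Then either group $i$ gets $0$, or group $g$ gets at most $(g-2)L$. So some group loses at least $L/g$, and $L$ is arbitrary. ∎

The bound is also tight for proportionality alone. Take $g$ singleton groups that all value only one school, which has capacity one. Every proportional share is positive, so all $g$ students must attend that school.

## 6. Algorithms: proof of Theorem 3

### 6.1 Reduction to a few paths

Truncate $M_2$ as in Section 4. Replace $x$ by a vertex of
$$\{v\in\mathcal B(M_1)\cap\mathcal B(M_2):\ w_k\cdot v\ge w_k\cdot x\text{ for all }k\}.$$
Now $x$ lies in a face of $\mathcal B(M_1)\cap\mathcal B(M_2)$ of dimension at most $g$.

Replace each $M_i$ by $M_i^x$. This shrinks $\mathcal B(M_1)$ and can only increase nullities. Set aside the elements on which $x$ is $0$ or $1$, since they are loops or coloops of both matroids. These steps take polynomial time, by the ellipsoid method and submodular minimization [12]. Let $r$ be the common rank of the remaining matroids.

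Let $H$ be the bipartite multigraph whose nodes are the components of $M_1$ and of $M_2$, with each element joining the two components that contain it. Every degree is at least $2$. By (F3), the cycle space of $H$ has dimension at most $g$.

Call a node *special* if its degree is at least $3$. In each component of $H$ that is a cycle, also declare one node special. A component whose cycle space has dimension $c$ satisfies $\sum(\deg-2)=2c-2$. So the special nodes have total degree at most $6g$, and the remaining nodes form at most $3g$ paths.

### 6.2 Part (a)

Let $S$ be the support of a point given by Theorem 2 for the reduced instance. Then $S$ spans $M_1$, and
$$\nu_{M_1}(S)=|S|-r\le g-1,\qquad \nu_{M_2}(S)\le g-1,\qquad r_{M_2}(S)\ge r-(g-1).$$
Call a non-special node *exceptional* if $S$ contains both or neither of its two edges. By these bounds there are at most $3(g-1)$ exceptional nodes.

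Along a path, membership in $S$ stays the same at exceptional nodes and switches at all other nodes. So $S$ is determined by the exceptional nodes together with its intersection with the at most $6g$ edges at special nodes. This leaves $|E|^{O(g)}$ candidates for $S$. For each candidate of nullity at most $g-1$, we search for $y$ by linear programming. ∎

### 6.3 Part (b)

A *change* of a vector $\theta\in[0,1]^n$ is an index $i$ with $\theta_i\ne\theta_{i+1}$.

**Lemma 7.** *Let $n\ge2$, let $a_1,\dots,a_n\in\mathbb Q^g$, and let $\theta^0\in[0,1]^n$ be rational with $O(g)$ changes. In polynomial time one can find $\theta\in[0,1]^n$ with $\sum\theta_ia_i\ge\sum\theta_i^0a_i$, at most $g$ fractional entries, and $O(g\min\{g,\log n\})$ changes.*

*Proof.* We maintain a vector $\theta$ that satisfies the inequality, together with at most $g$ *active* intervals. The vector is constant on each active interval and integral elsewhere. To start, take a vertex of the linear program that has one variable for each constant piece of $\theta^0$.

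Fix an integer $L\ge2$. In each round, split every active interval into at most $L$ blocks of nearly equal length.

Regard the blocks of an active interval as students in a row, with a school of capacity one between consecutive blocks and at both ends. Each block sends a fraction $\theta$ of itself to the right and the rest to the left. This is a fractional assignment. Give the right-hand pair of a block the weight vector $\sum a_i$, summed over the block, and give the left-hand pair weight $0$.

Theorem 2, applied to all the rows together, yields new block values that satisfy the inequality and have at most $g-1$ *conflicts*. A conflict is a block of positive value followed by a block of value less than $1$. Cutting at the conflicts gives fewer than $2g$ runs. Each run has the form $0,\dots,0,t,1,\dots,1$ with $t\in[0,1]$. Call the block with value $t$ the *pivot* of its run.

There are at most $gL$ blocks, and hence at most $(eL)^{3g}$ choices of conflicts and pivots. For each choice, solve the linear program in the pivot values. At least one is feasible, and a vertex of it has at most $g$ fractional pivots. These become the new active intervals.

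Each round adds $O(g)$ changes. After $\lceil\log_Ln\rceil$ rounds the active intervals are singletons. The data of every linear program are sums of the $a_i$ and the fixed target, so bit lengths stay polynomial.

- If $n\ge2^g$, take $L=\lceil n^{1/g}\rceil$. There are at most $g$ rounds, and $(eL)^{3g}\le(2e)^{3g}n^3\le n^{11}$.
- If $n<2^g$, take $L=2$ and make every block a pivot, so that no enumeration is needed. There are $\lceil\log_2n\rceil\le g$ rounds. This case is the algorithm of Alon and Graur [3]. ∎

To prove (b), list the non-special $M_1$-nodes as $1,\dots,n$, path by path and in order along each path. Node $i$ has a backward edge $e_i^-$ and a forward edge $e_i^+$. For $\theta\in[0,1]^n$, let $y(\theta)$ equal $\theta_i$ on $e_i^+$, equal $1-\theta_i$ on $e_i^-$, and agree with $x$ elsewhere. Then $y(\theta)\in\mathcal B(M_1)$. Moreover $x=y(\theta^0)$ for a vector $\theta^0$ that is constant along each path.

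Apply Lemma 7 with $a_i=(w_k(e_i^+)-w_k(e_i^-))_{k\le g}$. If $n\le1$, simply keep $\theta^0$.

The nullity of $\operatorname{supp}y(\theta)$ is a sum over the $M_2$-nodes. Special nodes and ends of paths contribute at most $12g$. Every other $M_2$-node lies between two consecutive nodes $i$ and $i+1$. It contributes $1$ if $\theta_i>0$ and $\theta_{i+1}<1$, and $0$ otherwise. When it contributes $1$, either $i$ is a change or $\theta_i$ is fractional. This proves (b).

The statements about seats follow by the rounding in Section 5. ∎

## 7. Further consequences

### Arbitrary linear constraints

For $g$ arbitrary linear inequalities with coefficients in $[-q,q]$, the bounds in [11] are $O(g^2)$ extra seats and additive error $O(g^2q)$.

**Corollary 8.** *If a fractional assignment satisfies $g$ such inequalities, then some assignment with at most $g-1$ extra seats satisfies each of them up to an additive error of $q\sqrt{2g\ln g}$.*

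*Proof.* By the support bound in Theorem 2, $y$ splits at most $g-1$ students. For $g=1$ we are done. Otherwise assign the split students independently at random according to $y$. By Hoeffding's inequality, each constraint is missed by more than $q\sqrt{2g\ln g}$ with probability less than $1/g$. Every outcome uses at most $g-1$ extra seats. ∎

### Colour-balanced matchings

Hogan, Scott and Tarsev [8] proved the next statement for the $\ell_1$ norm, with $O(k^2)$ in place of $4k$.

**Corollary 9.** *Let $h:E(K_{n,n})\to\mathbb R^k$ satisfy $\|h(e)\|\le1$ in some norm. Then some perfect matching $M$ satisfies $\|h(M)-\frac1nh(K_{n,n})\|\le4k$.*

*Proof.* Regard the two sides as students and schools. Apply Theorem 2 to $x\equiv1/n$ and the $k+1$ functions $h_1,\dots,h_k,-\sum_jh_j$. All the inequalities must then be equalities. Round the at most $k$ split students within $\operatorname{supp}y$. Then move at most $k$ students to empty schools. Each of these steps changes the sum by at most $2$ in norm. ∎

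By [8, Lemma 3.1], passing from $K_{2n}$ to a suitable $K_{n,n}$ costs only $O(\sqrt k)$ in the $\ell_1$ norm. So every colour-balanced $k$-edge-colouring of $K_{2n}$ has a perfect matching of total colour imbalance $O(k)$. The bound conjectured by Pardey and Rautenbach, and proved in [8], was $O(k^2)$.

### Budgets and fair representation

Theorem 2 also applies when $x\in\mathcal P(M_1)\cap\mathcal P(M_2)$. Add $r(M_1)$ elements of weight zero as coloops of both matroids, truncate the first matroid to its original rank, and extend $x$ to a point of its base polytope.

**Corollary 10.** *Let $x\in\mathcal P(M_1)\cap\mathcal P(M_2)$ and $w,c_1,\dots,c_k\in\mathbb R_{\ge0}^E$. There is a common independent set $I$ with $c_j(I)\le c_j\cdot x$ for all $j$ and $w(I)\ge w\cdot x-2k\max_ew_e$. For every fixed $k$, matroid intersection with $k$ budget constraints has a deterministic PTAS.*

*Proof.* Pad as above, and apply Theorem 2 to $w,-c_1,\dots,-c_k$. This gives a support $S$ of nullity at most $k$. Let $y$ be an optimal vertex of
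$$\max\{w\cdot v:\ v\in\mathcal B(M_1|S),\ c_j\cdot v\le c_j\cdot x\text{ for all }j\}.$$
Then $w\cdot y\ge w\cdot x$, and $y$ lies in a face of $\mathcal B(M_1|S)$ of dimension at most $k$. By (F3), the fractional components $C$ of $(M_1|S)^y$ satisfy $\sum_Cy(C)\le\sum_C(|C|-1)\le k$. Round $y$ down, and then delete at most $k$ elements to reach independence in $M_2$. This proves the first claim, and Theorem 3(a) makes it algorithmic.

For the PTAS, put $p=\lceil2k/\varepsilon\rceil$. Enumerate all solutions with fewer than $p$ elements. For larger optima, guess the $p$ heaviest elements, contract them, reduce the budgets, and delete all remaining elements heavier than the lightest guessed one. Apply the first claim to an optimum of the linear relaxation. The loss is at most $2k\cdot\mathrm{OPT}/p\le\varepsilon\,\mathrm{OPT}$. ∎

A deterministic PTAS was known for $k=1$ [4], and a randomized one for every fixed $k$ [6]. We know of no earlier deterministic scheme for general matroids with $k\ge2$.

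Corollary 10 also applies to Conjecture 1.15 of Aharoni et al. [1]. Let $G$ be bipartite with maximum degree $D$, let $E_1,\dots,E_m$ be any sets of edges, and take $x\equiv1/D$. We obtain a matching of size at least $|E(G)|/D-2m$ that has at most $|E_i|/D$ edges in each $E_i$. So the conjecture holds with the linear loss $c(m)=2m$. Its authors suggest that $m/2$ may suffice.

Finally, Aharoni, Berger, Kotlar and Ziv [2] conjectured that a common independent set of two matroids can represent every class of a partition almost fairly, and proved a version for two classes. For any number of classes, we obtain a shortfall of less than one element per class on average.

**Corollary 11.** *Suppose that in each of $M_1$ and $M_2$, the set $E$ is a union of $q$ independent sets. For every partition $A_1,\dots,A_m$ of $E$ there is a common independent set $I$ with*
$$\sum_{i=1}^m\bigl(\lfloor|A_i|/q\rfloor-|I\cap A_i|\bigr)_+\le m-1 .$$

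*Proof.* Take $x\equiv1/q$ and $w_i=\mathbf 1_{A_i}$. We obtain $y\in\mathcal P(M_1)$ with $y(A_i)\ge|A_i|/q$ and $\nu_{M_2}(\operatorname{supp}y)\le m-1$. Scale $y$ down on each class so that $y(A_i)=\lfloor|A_i|/q\rfloor$. By (F1), applied to $M_1$ and a partition matroid, $\operatorname{supp}y$ contains an $M_1$-independent set with exactly these class sizes. Delete at most $m-1$ of its elements. ∎

## 8. What remains open

Theorem 1 determines the worst-case number of extra seats exactly. However, our algorithm attaining $g-1$ is polynomial only for fixed $g$. We do not know whether $O(g)$ extra seats can be achieved in time polynomial in $g$.
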